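# Rumin's Sobolev inequalities by cutting the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumin proved Sobolev–Orlicz inequalities, for pure and for mixed states, for any nonnegative self-adjoint operator $A$ with a given spectral density. We derive both from one estimate, with the original hypotheses and constants. We test the state against a step function $V$, write $A^{-1}=\int_0^\infty\Pi_\lambda\,\lambda^{-2}d\lambda$, and cut $V$ at height $\lambda$. The Green-operator lemma and the pointwise estimates of the known proofs are not needed. The same cut proves Rumin's heat-kernel version, with the constant $1/2$ in place of $\ln 2$.

## 1. The theorem

Let $(X,\mu)$ be a $\sigma$-finite measure space, $H$ a separable Hilbert space, and $A\ge0$ a self-adjoint operator on $\mathcal H=L^2(X;H)$. Put
$$
\Pi_\lambda=\mathbf 1_{(0,\lambda]}(A),\qquad P=\mathbf 1_{(0,\infty)}(A),\qquad \mathcal E(f)=\|A^{1/2}f\|^2 .
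$$
Integrals with no indicated measure are taken with respect to $\mu$, and $0\cdot\infty=0$. A positive operator $T$ defines a measure on $X$, absolutely continuous with respect to $\mu$, by
$$
\nu_T(\Omega)=\operatorname{tr}(\mathbf 1_\Omega T\mathbf 1_\Omega)=\operatorname{tr}(T^{1/2}\mathbf 1_\Omega T^{1/2}).
$$
The *density* $D(T)$ is the least constant such that $\nu_T\le D(T)\mu$.

We consider two settings.

**(a) Pure states.** Let $F(\lambda)=\|\Pi_\lambda\|_{L^1\to L^\infty}$. Let $f\perp\ker A$ be nonzero and of finite energy. Put
$$
n=|f|^2,\qquad E=K=\mathcal E(f).
$$

**(b) Mixed states.** Let $F(\lambda)=D(\Pi_\lambda)$. Let $\rho\ne0$ be a positive operator vanishing on $\ker A$. Put
$$
n=\frac{d\nu_\rho}{d\mu},\qquad E=\operatorname{tr}(\rho^{1/2}A\rho^{1/2}),\qquad K=\|\rho^{1/2}A\rho^{1/2}\|.
$$
We assume $E<\infty$, since otherwise there is nothing to prove.

In both settings, define
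$$
G(\lambda)=\int_0^\lambda\frac{dF(u)}u,\qquad G^{-1}(y)=\sup\{\lambda\ge0: G(\lambda)\le y\}.
$$
Here $F(0)=G(0)=0$, and convergence of the Stieltjes integral excludes an atom of $dF$ at $0$.

**Theorem 1** (Rumin [R1, Theorems 1.1 and 1.5]). *In either setting, if $F$ and $G$ are finite, then*
$$
\int n\;G^{-1}\!\Big(\frac n{4K}\Big)\le 4E. \tag{1}
$$

In setting (a), dividing by $4E$ gives Rumin's formulation with the Orlicz function $y\,G^{-1}(y)$ and right-hand side $1$. No Markov property of $e^{-tA}$ is assumed, and $F$ need not be a power.

## 2. Known proofs and what is new

The simplest proof I know is Rumin's, which builds on Chemin and Xu [CX]. The method was refined in [R2] and streamlined by Frank [F]. Nam [N] presents the Euclidean case through Bessel's inequality, and recent work [BRT, NT] adapts the same scheme. In the generality of Theorem 1, it has four steps.

1. Use a spectral integral to show that the truncated Green operator $A^{-1}\Pi_\lambda$ has $L^1\to L^\infty$ norm, or density, at most $G(\lambda)$. This is [R1, Propositions 2.1 and 3.1]; a shorter computation is in [F].
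2. Split the state at frequency $\lambda$, and use step 1 to bound its low-frequency part.
3. Deduce, for each $\lambda$, an almost-everywhere comparison between $n$ and the density of the high-frequency part.
4. Integrate these comparisons over $X\times(0,\infty)$, using jointly measurable representatives. Recover the energy from a second spectral integral, $A=\int_0^\infty\mathbf 1_{(\lambda,\infty)}(A)\,d\lambda$.

**The contribution of this paper is the proof in Section 3.** The known proof is already short, and the new one simplifies it in three ways.

- There is no preliminary operator lemma. The hypothesis is applied once, to $\Pi_\lambda$ itself.
- There is one spectral integral instead of two.
- There are no pointwise estimates on frequency pieces of the state. Thus there are no auxiliary density functions and no $\lambda$-dependent null sets. The only object that is split is a step function.

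In exchange, we use monotone convergence over step functions and, for mixed states, diagonalize one Hermitian matrix. Section 4, which is not needed for Theorem 1, improves two of Rumin's constants. To my knowledge, the proof and these two constants are new.

The ingredients have precedents. Cutting a function at a height that depends on the scale is Marcinkiewicz's device. The formula for $A^{-1}$ is standard and appears in [F]. So does the duality between densities and potentials, which goes back to Lieb and Thirring. The weighted inequality (2) below also follows from steps 1–4; what is new is its direct proof.

Our estimate is also related to Cwikel's decomposition of $V^{1/2}A^{-1/2}$ into a bounded and a Hilbert–Schmidt operator [C]. In the language of Hundertmark, Kunstmann, Ried and Vugalter [HKRV, §2], our cut corresponds to the multiplier $\min(t,1/t)$. They control the bounded part by a maximal Fourier multiplier estimate. Here that role is played by $\|\Pi_\lambda\|\le1$.

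## 3. Proof of Theorem 1

A *weight* is a nonnegative simple function $V$ with $\mu\{V>0\}<\infty$. It suffices to show that every weight satisfies
$$
\int Vn\le 2E+2K\int V\,G(V). \tag{2}
$$
Indeed, the right side is finite, so the left side is too. If $V<G^{-1}(n/4K)$ wherever $V>0$, then the last term is at most $\frac12\int Vn$, so $\int Vn\le4E$. Letting such weights increase to $G^{-1}(n/4K)$ on $\{n>0\}$ gives (1).

Fix a weight $V$ and put $V_\lambda=V\mathbf 1_{\{V>\lambda\}}$. The function $G$ enters through Tonelli's theorem:
$$
\int_0^\infty F(\lambda)\Big(\int V_\lambda\Big)\frac{d\lambda}{\lambda^2}
=\int_{\{V>0\}} V\int_{(0,V)}\Big(\frac1u-\frac1V\Big)dF(u)\,d\mu
\le\int V\,G(V). \tag{3}
$$

**The estimate.** Let $f\perp\ker A$ have finite energy, with $V^{1/2}f\neq0$. Put $h=V^{1/2}f/\|V^{1/2}f\|$. By Cauchy–Schwarz and the spectral theorem applied to $1/a=\int_a^\infty\lambda^{-2}d\lambda$,
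$$
\int V|f|^2=|\langle f,V^{1/2}h\rangle|^2
\le\mathcal E(f)\,\|A^{-1/2}PV^{1/2}h\|^2
=\mathcal E(f)\int_0^\infty\|\Pi_\lambda V^{1/2}h\|^2\,\frac{d\lambda}{\lambda^2}.
$$
As usual, the norm is $+\infty$ outside the domain of $A^{-1/2}$. Now cut $V$ at height $\lambda$, and drop the projection from the lower part:
$$
\|\Pi_\lambda V^{1/2}h\|\le\Big(\int_{\{V\le\lambda\}}V|h|^2\Big)^{1/2}+\|\Pi_\lambda V_\lambda^{1/2}h\|. \tag{4}
$$
The square of the first term, integrated against $d\lambda/\lambda^2$, equals $\|h\|^2=1$. Hence
$$
\int V|f|^2\le2\mathcal E(f)+2\mathcal E(f)\int_0^\infty\|\Pi_\lambda V_\lambda^{1/2}h\|^2\,\frac{d\lambda}{\lambda^2}. \tag{5}
$$

**Pure states.** If $V^{1/2}f=0$, then (2) is trivial. Otherwise, the identity $\|\Pi_\lambda g\|^2=\langle\Pi_\lambda g,g\rangle$ and Cauchy–Schwarz give
$$
\|\Pi_\lambda V_\lambda^{1/2}h\|^2\le F(\lambda)\,\|V_\lambda^{1/2}h\|_{L^1}^2\le F(\lambda)\int V_\lambda . \tag{6}
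$$
So (5) and (3) give (2).

**Mixed states.** Let $Z$ be the span of finitely many vectors from a fixed orthonormal basis of $\mathcal H$. Choose an orthonormal basis $(z_i)$ of $Z$ that diagonalizes the form $z\mapsto\|V^{1/2}\rho^{1/2}z\|^2$, and put $f_i=\rho^{1/2}z_i$. Then
$$
f_i\perp\ker A,\qquad \mathcal E(f_i)\le K,\qquad \sum_i\mathcal E(f_i)\le E .
$$
The vectors $V^{1/2}f_i$ are mutually orthogonal. Discard those that vanish and normalize the others to get an orthonormal family $(h_i)$. Then
$$
\sum_i\|\Pi_\lambda V_\lambda^{1/2}h_i\|^2
\le\operatorname{tr}(V_\lambda^{1/2}\Pi_\lambda V_\lambda^{1/2})
=\int V_\lambda\,d\nu_{\Pi_\lambda}
\le F(\lambda)\int V_\lambda . \tag{7}
$$
The equality is the definition of $\nu_{\Pi_\lambda}$, applied to the finitely many level sets of $V_\lambda$. Summing (5) over $i$ and using (7) and (3), we get
$$
\sum_i\int V|f_i|^2\le 2E+2K\int V\,G(V).
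$$
The left side is the trace of $\rho^{1/2}V\rho^{1/2}$ compressed to $Z$. Its supremum over $Z$ is $\operatorname{tr}(\rho^{1/2}V\rho^{1/2})=\int Vn$. This proves (2), and hence the theorem. ∎

*Remark.* In setting (a) we used only the $\sigma$-finiteness of $\{f\ne0\}$, which is automatic. That case therefore holds on an arbitrary measure space.

## 4. Two by-products

### The heat-kernel version

Let $L(t)=\|e^{-tA}P\|_{L^1\to L^\infty}$ in setting (a), and $L(t)=D(e^{-tA}P)$ in setting (b). Put
$$
\widetilde M(\lambda)=\int_{1/\lambda}^\infty L(t)\,dt,\qquad \widetilde M(0)=0,
$$
and define $\widetilde M^{-1}$ in the same way as $G^{-1}$.

**Theorem 2.** *In either setting, if $\widetilde M$ is finite, then*
$$
\int n\;\widetilde M^{-1}\!\Big(\frac n{4K}\Big)\le2E .
$$

In setting (a), this is [R1, Theorem 1.2] with $2E$ in place of $(4\ln2)E$. In Rumin's normalization, $\ln2$ becomes $1/2$.

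*Proof.* Take $V$, $f$ and $h$ as in (5). The spectral theorem gives $\langle f,g\rangle=\int_0^\infty\langle Ae^{-tA}f,g\rangle\,dt$ for every $g\in\mathcal H$. Cutting $V$ at height $1/t$ yields
$$
\langle f,V^{1/2}h\rangle
=\int_0^\infty\big\langle Ae^{-tA}f,\ \mathbf 1_{\{tV\le1\}}V^{1/2}h\big\rangle\,dt
+\int_0^\infty\big\langle Ae^{-tA/2}f,\ e^{-tA/2}PV_{1/t}^{1/2}h\big\rangle\,dt .
$$
We have
$$
\int_0^\infty\|Ae^{-tA}f\|^2dt=\tfrac12\mathcal E(f),\qquad
\int_0^\infty\|Ae^{-tA/2}f\|^2dt=\mathcal E(f),
$$
and $\int_0^\infty\|\mathbf 1_{\{tV\le1\}}V^{1/2}h\|^2dt=1$. Applying Cauchy–Schwarz to each of the two integrals therefore gives
$$
\int V|f|^2\le\mathcal E(f)+2\mathcal E(f)\int_0^\infty\|e^{-tA/2}PV_{1/t}^{1/2}h\|^2\,dt .
$$
This replaces (5). Since $\|e^{-tA/2}Pg\|^2=\langle e^{-tA}Pg,g\rangle$, the arguments for (6) and (7) bound the last integrand, or its sum over the $h_i$, by $L(t)\int V_{1/t}$. Thus
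$$
\int Vn\le E+2K\int V\,\widetilde M(V).
$$
Conclude as in the first paragraph of Section 3. ∎

### A smaller constant for pure states

**Proposition 3.** *In setting (a), inequality (1) holds with $(4\ln2)E$ in place of $4E$.*

*Proof.* With $V$ and $h$ as in (4), put
$$
w(\lambda)=\int(1-V/\lambda)_+|h|^2,\qquad \gamma(\lambda)=\frac{F(\lambda)}{\lambda^2}\int V_\lambda .
$$
The function $w$ is locally Lipschitz and increases from $0$ to $1$. It satisfies
$$
w'(\lambda)=\lambda^{-2}\int_{\{V\le\lambda\}}V|h|^2\quad\text{for a.e. }\lambda,\qquad \int_{\{V>\lambda\}}|h|^2\le1-w(\lambda).
$$
Keep the factor $\int_{\{V>\lambda\}}|h|^2$ when applying Cauchy–Schwarz in (6). Then (4) gives
$$
\lambda^{-2}\|\Pi_\lambda V^{1/2}h\|^2\le\Big(\sqrt{w'}+\sqrt{(1-w)\gamma}\Big)^2\le\frac{2w'}{1+w}+2\gamma .
$$
The last step is Cauchy–Schwarz with $(1+w)+(1-w)=2$. Integrating in $\lambda$ and using (3), we obtain (2) with $(2\ln2)E$ in place of $2E$. Conclude as before. ∎
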